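\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.1cm,top=1.5cm,right=2.1cm,bottom=2.2cm,letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Symmetry breaking and multiplicity for stationary Navier-Stokes flows\\ past a symmetric array of circular obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-12mm}

\begin{abstract}
\noindent
The known criteria for the symmetry of planar viscous flows past a symmetric obstacle are uniqueness criteria, and they leave open whether symmetry is ever lost. We prove that it is. We consider the stationary Navier-Stokes equations in a rectangular channel, with constant velocity on the outer boundary, no-slip conditions on the obstacle and no external force. For every channel and every sufficiently large inflow speed we construct a symmetric finite array of equal disks which admits, besides a symmetric flow, two asymmetric flows exerting nonzero lift. Other arrays admit any prescribed number of solutions. After scaling, both phenomena occur for unit disks at arbitrarily small Reynolds numbers. The proof rests on a moir\'e effect between two weak gratings. The case of a single disk remains open.
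\end{abstract}

\section{Introduction}

We want to know whether a steady planar stream can break the symmetry of the obstacle that it meets. If it does, the fluid may push the obstacle sideways although nothing in the data singles out a side, and the mirror image of the flow is a second solution of the same problem. Computations show such pairs of flows for a disk confined in a channel \cite{SO}. The resulting lift matters for the stability of structures such as bridge decks, see \cite{BGG,BGS}.

We adopt the model of Gazzola, Sperone and Weth \cite{GSW}. Let $Q_R\doteq(-R,R)\times(-h,h)$ and let $K\subset Q_R$ be a compact obstacle with smooth boundary, symmetric with respect to the $x$-axis. Given a viscosity $\eta>0$ and a speed $U>0$, we study
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&-\eta\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad \nabla\cdot u=0\quad\text{in }Q_R\setminus K,\\
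&u=(U,0)\ \text{ on }\partial Q_R,\qquad u=(0,0)\ \text{ on }\partial K.
\end{aligned}\right.
\end{equation}
Solutions are weak solutions in $H^1$, extended by zero to $K$. They are smooth up to $\partial K$. If $u$ solves \eqref{ns}, so does its mirror image
$$u^*(x,y)\doteq\big(u_1(x,-y),-u_2(x,-y)\big),$$
and $u$ is called \emph{symmetric} if $u^*=u$. With $\mathbf n$ the normal pointing into $K$, the \emph{lift} is
$$\cL_K(u)\doteq-\int_{\partial K}\big[\eta(\nabla u+\nabla u^{\top})-pI\big]\mathbf n\cdot(0,1).$$
Since $\cL_K(u^*)=-\cL_K(u)$, symmetric flows exert no lift.

For small $U/\eta$ the solution of \eqref{ns} is unique, hence symmetric. Explicit thresholds are obtained in \cite{GS} and, for the unit disk, in \cite{GSW}, where they are compared with the loss of symmetry of Sobolev minimizers. See \cite{KR} for uniqueness in exterior domains. These results say when symmetry cannot break. The classical examples of multiple steady flows use other ingredients: a body force \cite{MS}, rotating walls in three dimensions \cite{Velte}, or a flux through the obstacle in an unbounded domain \cite[Section XII.2]{Galdi}. More recently, symmetry-breaking bifurcations were proved with computer assistance for forced flows under Navier boundary conditions \cite{AGK}, non-unique solutions of low regularity were found in the whole plane \cite{Fujii}, and the linearization at a reversed Couette-Poiseuille flow was shown to have a kernel in some cases \cite{GGKRS}. We know of no planar example with constant inflow, no-slip conditions and no force. The question underlying \cite{GS,GSW} is therefore
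\begin{center}
Is there a symmetric obstacle for which \eqref{ns} has a solution that is not symmetric?
\end{center}

We show that there is. By a \emph{symmetric array} we mean a finite union of disjoint closed disks of equal radius, symmetric with respect to the $x$-axis. In every channel, and for every sufficiently large $U/\eta$, we find a symmetric array with two asymmetric flows of nonzero lift (Theorem \ref{main}). We also find arrays with as many solutions as we wish (Theorem \ref{many}). In the scaling of \cite{GSW}, where the disks have radius one, this happens at arbitrarily small $U/\eta$ (Corollary \ref{unit}). Our obstacles are not connected, and we do not settle the case of one disk.

The mechanism is the following. Many small disks act on the fluid as a porous medium. We arrange them in two gratings of strength $\eps$ and wavelength of order $\eps^2$, one behind the other. The first grating imprints fine stripes on the stream and then erases them. If the stream is slightly tilted, the erasure is incomplete, and the remaining stripes are of size $\eps^{-1}$ times the tilt. The second grating converts them into a mean force of size $\eps\cdot\eps^{-1}$ times the tilt. Through the pressure, this force acts back on the tilt upstream. Thus a flow arbitrarily close to the uniform one carries a feedback of order one, whose sign and strength we can choose.

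Three ingredients come from elsewhere. The passage from small disks to a porous medium is Brinkman's law, proved for Stokes flows by Allaire \cite{Allaire} with the method of Cioranescu and Murat \cite{CM}. We include a proof of the version we need. The streamline coordinates are those of von Mises \cite{Mises}. Finally, that fine structures without a reflection symmetry can destabilize large scales is the idea behind the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}, who considered forced, time-dependent flows.

\section{Explicit flows through two porous gratings}\label{sec2}

We translate the channel to $Q\doteq(0,l)\times(-h,h)$ with $l=2R$. After dividing $u$ by $U$, the inflow is $\e\doteq(1,0)$ and the viscosity is $\nu\doteq\eta/U$. We write $\|\cdot\|$ for the norm of $L^2(Q)$, and
$$\nabla^\perp\phi\doteq(\phi_y,-\phi_x),\qquad \cV\doteq\nabla^\perp H^2_0(Q)=\{v\in H^1_0(Q)^2\ |\ \nabla\cdot v=0\}.$$
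Until Section \ref{sec4} the obstacle is replaced by a friction coefficient $\sigma\ge0$:
\begin{equation}\label{br}
-\nu\Delta u+(u\cdot\nabla)u+\sigma u+\nabla p=0,\quad\nabla\cdot u=0\quad\text{in }Q,\qquad u=\e\quad\text{on }\partial Q.
\end{equation}
We first choose the flow, and then compute the $\sigma$ that produces it.

Fix nonnegative, nonzero functions $A,B\in C_c^\infty(0,l)$, with the support of $A$ strictly to the left of that of $B$. Let $J\subset(0,l)$ be a compact interval containing both supports. The following data will be chosen in Section \ref{model}, depending only on $Q$, $A$ and $B$:
\begin{itemize}
\item a number $\tau_*>0$, and the interval $I\doteq[\tau_*/2,\,3\tau_*/2]$;
\item a function $c\in C_c^\infty(0,l)$, positive in an interval $(x_0,x_1)$, zero elsewhere, and equal to $1$ near $J$;
\item an odd function $\rho$ and an even function $\chi$, both in $C_c^\infty(-h,h)$.
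\end{itemize}
Let $\zeta\in C_c^\infty(-h,h)$ be even and equal to $1$ on the support of $\rho$. The two gratings have amplitudes
$$a(x,s)\doteq A(x)\zeta(s),\qquad b(x,s)\doteq B(x)\rho(s).$$
For $\tau\in I$ and small $\eps>0$ we prescribe the streamlines $y=Y(x,s)$, $|s|\le h$, by
$$Y(x,s)\doteq s+\eps^3\big(a\sin\theta+\tau b\cos\theta\big),\qquad\theta\doteq s/\eps^2.$$
We define $\psi$ by $\psi(x,Y(x,s))=s$ and put $\bar u\doteq\nabla^\perp\psi$. Since $Y$ is odd in $s$, the field $\bar u$ is symmetric. It equals $\e$ near $\partial Q$ and for $x\notin J$. In the coordinates $(x,s)$,
$$\bar u=(q,qm),\qquad q\doteq1/Y_s,\qquad m\doteq Y_x,\qquad\Gamma\doteq1+m^2.$$
With $q_1(x,s,\theta)\doteq-a\cos\theta+\tau b\sin\theta$, we have
\begin{equation}\label{exp}
q=1+\eps q_1+O(\eps^2),\qquad\eps q_s=\partial_\theta q_1+O(\eps),\qquad m=O(\eps^3),\qquad m_s=O(\eps).
\end{equation}
These expansions may be differentiated in $x$ any number of times. Here and in Section \ref{fine}, constants do not depend on $\eps$ or $\tau$.

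For any flow whose streamlines are graphs, let $H\doteq p+|u|^2/2$ be the head. The momentum equation in \eqref{br}, with $\nu=0$ and with an additional force $t(0,f)$ on the right, is equivalent to
\begin{equation}\label{vm}
H_x=-\sigma q\Gamma+tfm,\qquad(qm)_x+\big(H-\tfrac12q^2\Gamma\big)_s=-\sigma m+tf/q.
\end{equation}
The first equation is its scalar product with $u/q$, and the second is its vertical component divided by $q$.

\begin{proposition}\label{base}
There is $C_0>0$ with the following property. For small $\eps$, for $\tau\in I$ and for $0\le\nu\le\nu(\eps)$, the field $\bar u$ solves \eqref{br} with a smooth coefficient $\sigma_\nu$, which is even in $y$ and depends continuously on $(\tau,\nu)$. Moreover,
$$\tfrac12C_0\eps c\le\sigma_\nu\le2C_0\eps c\quad\text{in }Q,\qquad\sigma_\nu=C_0\eps c\quad\text{for }x\notin J.$$
In the coordinates $(x,s)$, the inviscid coefficient $\sigma\doteq\sigma_0$ satisfies
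\begin{equation}\label{sig}
\sigma=C_0\eps c(x)-q_x+r,\qquad|r|+|r_x|\le C\eps^2,\qquad|r_s|\le C.
\end{equation}
\end{proposition}

\begin{proof}
Choose $C_0$ with $|q_x|\le C_0\eps/4$, and first let $\nu=0$. We put $t=0$ in \eqref{vm}, write
$$H-\tfrac12q^2\Gamma=\tilde p-C_0\eps\int_0^xc,$$
and eliminate $\sigma$. This gives
$$\tilde p_s-\frac m{q\Gamma}\,\tilde p_x=\frac m{q\Gamma}\Big(\tfrac12(q^2\Gamma)_x-C_0\eps c\Big)-(qm)_x.$$
We solve this transport equation with $\tilde p(x,0)=0$. The coefficient $m/(q\Gamma)$ and the right-hand side are odd in $s$, vanish for $x\notin J$, and are $O(\eps^3)$ together with all their $x$-derivatives. Hence $\tilde p$ is even in $s$ and vanishes for $x\notin J$. By Gronwall's lemma, $\tilde p$, $\tilde p_s$ and all their $x$-derivatives are $O(\eps^3)$. The first equation in \eqref{vm} now defines
$$\sigma=\frac{C_0\eps c-\tilde p_x}{q\Gamma}-q_x-\frac{qmm_x}{\Gamma},$$
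and \eqref{sig} follows from \eqref{exp}.

For $\nu>0$, the curl of \eqref{br} reads $\nabla\cdot(\sigma_\nu\nabla\psi)=\nu\Delta^2\psi-\bar u\cdot\nabla\Delta\psi$. So we take $\sigma_\nu\doteq\sigma+\nu\sigma'$, where $\nabla\cdot(\sigma'\nabla\psi)=\Delta^2\psi$ and $\sigma'=0$ on the axis. This is a transport equation along the gradient lines of $\psi$. These lines run from the axis to the walls $y=\pm h$, and they are vertical for $x\notin J$. Thus $\sigma'$ is smooth, even in $y$, and zero for $x\notin J$. The bounds on $\sigma_\nu$ follow for small $\nu$.
\end{proof}

\section{Symmetry breaking for the linearized equations}\label{sec3}

We show that the linearization of \eqref{br} at $\bar u$ loses invertibility as $\tau$ crosses $I$. To detect this, we add an unknown multiple of a fixed vertical force. Put $f(x,y)\doteq\frac12B(x)\rho'(y)$ and look for $v=\nabla^\perp\phi\in\cV$ and $t\in\R$ such that
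\begin{equation}\label{lin}
-\nu\Delta v+(\bar u\cdot\nabla)v+(v\cdot\nabla)\bar u+\sigma_\nu v+\nabla\pi=t\,(0,f)\quad\text{in }Q.
\end{equation}
We measure the tilt of the stream in the first grating, and the lift on the porous medium, by
\begin{equation}\label{func}
\lambda(v)\doteq-\int_QA(x)\chi(y)\,v_2,\qquad\cL(v)\doteq\int_Q\sigma_\nu v_2.
\end{equation}
Both functionals vanish on symmetric fields.

\begin{definition}
A linear problem depending on $\tau$, with an unknown $t\in\R$ and two functionals $\lambda$ and $\cL$, has the \emph{crossing property} if, for all $\tau\in I$, every nontrivial solution satisfies
$$|t-(\tau_*-\tau)\lambda|<\frac{\tau_*}2|\lambda|\qquad\text{and}\qquad\cL\ne0.$$
\end{definition}

In particular $\lambda\neq0$, and $t/\lambda$ has opposite signs at the two ends of $I$. We prove the crossing property first for a model problem, then for \eqref{lin} with $\nu=0$, and finally for small $\nu>0$.

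\subsection{A model problem}\label{model}

Let $E_k$, for $k\in\frac\pi{2h}\{1,2,\dots\}$, be the orthonormal Dirichlet eigenfunctions on $(-h,h)$, so that $-E_k''=k^2E_k$. Each of them is even or odd. For $\xi\in H_0^1(Q)$ we write $\xi_k(x)\doteq\int\xi(x,s)E_k(s)\,ds$. If $\Delta\xi$ is independent of $x$ near $x=0$, then each $\xi_k$ is smooth there, and we may impose the \emph{inflow condition}
\begin{equation}\label{in}
\xi_k'(0)=0\qquad\forall k.
\end{equation}

\begin{proposition}\label{fourier}
Let $\xi\in H^1_0(Q)$ satisfy \eqref{in} and $\Delta\xi=F+g(s)$, where $F\in H^{-1}(Q)$ vanishes for $x<x_0$. Then
$$\|g\|+\|\nabla\xi\|\le C\|F\|_{H^{-1}}.$$
If $F=F'+\Theta_{ss}$, where $\Theta\in H^1(Q)$ vanishes for $x<x_0$ and near $s=\pm h$, then $\|g\|\le C(\|F'\|_{H^{-1}}+\|\Theta\|)$.
\end{proposition}

\begin{proof}
Multiply $\xi_k''-k^2\xi_k=F_k+g_k$ by $S_k(x)\doteq\sinh k(l-x)$ and integrate. The left-hand side gives zero by \eqref{in}, so that
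\begin{equation}\label{gk}
g_k=-\int_0^lF_kS_k\Big/\int_0^lS_k.
\end{equation}
For $x\ge x_0/2$, the function $S_kE_k/\int S_k$ and its derivatives decay exponentially in $k$. This proves both bounds on $g$. The bound on $\nabla\xi$ follows from the Dirichlet problem.
\end{proof}

The \emph{model problem} asks for $t\in\R$, a function $g(s)$, and $\xi\in H^1_0(Q)$ satisfying \eqref{in} and
\begin{equation}\label{mod}
\Delta\xi=\tfrac12B(x)\,\partial_s\big[\rho\,(\tau j+t)\big]+g(s),\qquad j(s)\doteq\int_0^lA'(x)\xi(x,s)\,dx.
\end{equation}
Its functionals are $\lambda(\xi)\doteq\int\chi j\,ds$ and $\cL(\xi)\doteq-\int_Qc'\xi$.

\begin{proposition}\label{pmod}
The data $\tau_*$, $c$, $\rho$, $\chi$ can be chosen so that the model problem has the crossing property.
\end{proposition}

\begin{proof}
Let $G_k$ and the constant $\gamma_k$ solve
$$G_k''-k^2G_k=B+\gamma_k,\qquad G_k(0)=G_k'(0)=G_k(l)=0.$$
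Put $x_B\doteq\min\operatorname{supp}B$. As in \eqref{gk}, we have $0<-\gamma_k\le Cke^{-kx_B}$. The functions $G_k$ decay exponentially in $k$ on compact sets disjoint from the support of $B$. For $x<x_B$ we have $G_k=\gamma_k(\cosh kx-1)/k^2$. Consequently the numbers
$$M_k\doteq\int_0^lA'G_k=-\frac{\gamma_k}k\int_0^lA(x)\sinh kx\,dx$$
are positive and decay exponentially. Every solution of \eqref{mod} satisfies
\begin{equation}\label{T}
\xi_k=-\tfrac12G_k\int\rho\,(\tau j+t)E_k',\qquad j=T(\tau j+t),\qquad T\varphi\doteq-\frac12\sum_kM_k\Big(\int\rho\,\varphi E_k'\Big)E_k.
\end{equation}

We concentrate $\rho$ and $\chi$ at the axis. Take $\rho(s)=\delta^{-2}\rho_1(s/\delta)$, where $\rho_1\in C_c^\infty(\R)$ is odd with $\int s\rho_1=1$. Let $\chi$ be an even mollifier of width $\delta$. Then
$$-\int\rho\,\varphi E_k'=k^2\varphi(0)E_k(0)-\varphi'(0)E_k'(0)+O\big(\delta k^3\|\varphi\|_{C^2}\big).$$
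As $\delta\to0$, the operator $T$ therefore converges in norm on $C^2[-h,h]$ to
$$T_0\varphi\doteq\frac12\sum_kM_k\big(k^2\varphi(0)E_k(0)-\varphi'(0)E_k'(0)\big)E_k,$$
and the functional $j\mapsto\int\chi j$ converges to $j\mapsto j(0)$. Since $E_k(0)E_k'(0)=0$, the equation $j=T_0(\tau j+t)$ implies
$$j(0)=\kappa\,\big(\tau j(0)+t\big),\qquad j'(0)=-\kappa'\tau j'(0),$$
where
$$\kappa\doteq\frac12\sum_kM_kk^2E_k(0)^2>0,\qquad\kappa'\doteq\frac12\sum_kM_kE_k'(0)^2>0.$$
We set $\tau_*\doteq1/\kappa$. For $\tau>0$ we obtain $j'(0)=0$ and $t=(\tau_*-\tau)j(0)$. If $j(0)=0$, then $t=0$ and $j=0$. So the map
$$(j,t)\mapsto\big(j-T_0(\tau j+t),\,j(0)\big),$$
a finite rank perturbation of the identity on $C^2\times\R$, is invertible for all $\tau\in I$.

For small $\delta$ the same holds with $T$ and $\int\chi j$ in place of $T_0$ and $j(0)$. Hence nontrivial solutions of \eqref{mod} have $\lambda\ne0$. Normalize them by $\lambda=1$. As $\delta\to0$, uniformly in $\tau\in I$, we get $t\to\tau_*-\tau$. Since $c'$ vanishes near the support of $B$, we also get from \eqref{T}
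$$\cL(\xi)\to-\int_0^lc'\,\Xi,\qquad\Xi(x)\doteq\frac{\tau_*}2\sum_kk^2E_k(0)\Big(\int E_k\Big)G_k(x).$$

It remains to choose $c$ with $\int c'\Xi\ne0$. For $0<x<x_B$ we have $\Xi=\sum_kd_k(\cosh kx-1)$, where $|d_k|\le Cke^{-kx_B}$ and $d_k\neq0$ whenever $E_k$ is even. If $\Xi$ were constant on $(0,\min J)$, then by analytic continuation $\sum_kd_k\cos ky$ would be constant for $y\in\R$, which is impossible. Fix the decreasing part of $c$, and let $c$ rise from $0$ to $1$ in a short interval around a point $x_*\in(0,\min J)$. Then $\int c'\Xi$ is close to $\Xi(x_*)$ minus a fixed number, so it is nonzero for a suitable $x_*$. Finally we fix $\delta$ small.
\end{proof}

\subsection{Fine gratings without viscosity}\label{fine}

By the \emph{inviscid problem} we mean \eqref{lin} with $\nu=0$, in the sense of distributions, for $v=\nabla^\perp\phi$ with $\phi\in H^1_0(Q)$ satisfying \eqref{in}. This condition makes sense because the equation reduces to $\partial_x\Delta\phi=0$ for $x<x_0$. The functionals are those in \eqref{func}.

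\begin{proposition}\label{pinv}
For all sufficiently small $\eps$, the inviscid problem has the crossing property.
\end{proposition}

\begin{proof}
We pass to the coordinates $(x,s)$. The unknowns are the displacement $\xi\doteq-\phi/q\in H^1_0(Q)$ of the streamlines and the variation $\beta$ of the head along the displaced streamlines. The variations of $q$, $m$ and $\sigma$ are $-q^2\xi_s$, $\xi_x$ and $q\sigma_s\xi$. Linearizing \eqref{vm}, we find
\begin{gather}
\beta_x=-q^2\Gamma\sigma_s\xi+\sigma q^2\Gamma\xi_s-2\sigma qm\xi_x+tfm,\label{L1}\\
\big(q\xi_x-q^2m\xi_s\big)_x+\big(\beta+q^3\Gamma\xi_s-q^2m\xi_x\big)_s=-qm\sigma_s\xi-\sigma\xi_x+tf/q.\label{L2}
\end{gather}
These equations come from \eqref{lin} by a smooth change of variables and by linear combinations with smooth coefficients, so they hold for distributions as well.

Let $\cB$ be the integral from $0$ to $x$ of the right-hand side of \eqref{L1}. Then $\beta-\cB$ depends only on $s$, and \eqref{L2} becomes
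\begin{equation}\label{ell}
\Delta\xi=-\cB_s+F_1+g(s),
\end{equation}
where
$$F_1\doteq-\big((q-1)\xi_x-q^2m\xi_s\big)_x-\big((q^3\Gamma-1)\xi_s-q^2m\xi_x\big)_s-qm\sigma_s\xi-\sigma\xi_x+tf/q.$$
Both $\cB$ and $F_1$ vanish for $x<x_0$. There $\xi=-\phi$, so $\xi$ satisfies \eqref{in}.

Suppose that the proposition fails. Then there are sequences $\eps\to0$, $\tau\to\tau_0\in I$ and solutions with $\|\xi\|+|t|=1$ that violate the crossing property. We omit the index and pass to subsequences when needed.

\emph{Step 1: a first bound.} By \eqref{exp} and \eqref{sig}, $\sigma=O(\eps)$ and $-q^2\Gamma\sigma_s=q_{xs}+O(1)$. Hence
\begin{equation}\label{Bb}
\Big\|\cB-\int_0^xq_{xs}\xi\Big\|+\|F_1\|_{H^{-1}}\le C\big(1+\eps\|\nabla\xi\|\big).
\end{equation}
Since $q_{xs}=O(1/\eps)$, Proposition \ref{fourier} gives $\|\nabla\xi\|\le C/\eps+C\eps\|\nabla\xi\|$. Thus $\|\nabla\xi\|\le C/\eps$, and the right-hand side of \eqref{Bb} is bounded.

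\emph{Step 2: compactness.} The large part of $\nabla\xi$ can be removed explicitly. Put $\Theta\doteq\int_0^xq_x\xi$. Since $q_x=O(\eps)$, Step 1 yields
\begin{equation}\label{Th}
\|\Theta\|+\|\Theta_x\|\le C\eps,\qquad\Big\|\Theta_s-\int_0^xq_{xs}\xi\Big\|+\|\cB-\Theta_s\|\le C.
\end{equation}
By the second part of Proposition \ref{fourier}, $\|g\|\le C$. So $\tilde\xi\doteq\xi+\Theta$ has Laplacian
$$\Delta\tilde\xi=-(\cB-\Theta_s)_s+\Theta_{xx}+F_1+g,$$
which is bounded in $H^{-1}(Q)$. On $\partial Q$, the function $\tilde\xi$ agrees with
$$\Theta(l,s)\,\big(1-(l-x)/\eps^2\big)_+.$$
This function is bounded in $H^1(Q)$, because $\Theta(l,\cdot)$ is $O(\eps)$ in $L^2$ and $O(1/\eps)$ in $H^1$. Therefore $\tilde\xi$ is bounded in $H^1(Q)$, and it converges weakly to some $\xi^0\in H^1_0(Q)$. Moreover $\xi\to\xi^0$ strongly in $L^2$, $\xi_x$ is bounded in $L^2$, $t\to t^0$, and $\|\xi^0\|+|t^0|=1$.

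From $\xi=\tilde\xi-\Theta$ and \eqref{Th} we also obtain the profile of the stripes:
\begin{equation}\label{W}
\|\eps\xi_s+W(x,s,s/\eps^2)\|\to0,\qquad W(x,s,\theta)\doteq\sin\theta\int_0^xa_x\xi^0+\tau_0\cos\theta\int_0^xb_x\xi^0.
\end{equation}

\emph{Step 3: the limit equation.} Let $\langle\cdot\rangle$ denote the mean in $\theta$, and let $j\doteq\int_0^lA'\xi^0\,dx$. The support of $a$ lies to the left of that of $b$, and $\zeta\rho=\rho$. Hence, for $\tau=\tau_0$,
\begin{equation}\label{means}
\langle W\rangle=0,\qquad\langle\partial_\theta q_1\,\partial_xq_1\rangle=0,\qquad\langle q_1W\rangle=\frac{\tau_0}2B\rho j,\qquad\langle\partial_xq_1\,W\rangle=\frac{\tau_0}2B'\rho j.
\end{equation}
By the Riemann-Lebesgue lemma, trigonometric polynomials in $s/\eps^2$ with $L^2$ coefficients converge weakly to their means. In particular $(q^3\Gamma-1)\xi_s\rightharpoonup-3\langle q_1W\rangle$. The other terms of $F_1$ tend to zero, except for the last one. So, in the sense of distributions,
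$$F_1\to\tfrac32\tau_0B\,(\rho j)_s+t^0f.$$
To treat $\cB$, put $\tilde\sigma\doteq\sigma-C_0\eps c=-\eps\,\partial_xq_1+O(\eps^2)$. Then $\tilde\sigma_s=\sigma_s$, and the first two terms on the right of \eqref{L1} equal
$$-\big(q^2\Gamma\tilde\sigma\xi\big)_s+q^2\Gamma(\sigma+\tilde\sigma)\xi_s+(q^2\Gamma)_s\,\tilde\sigma\xi.$$
The first summand is the $s$-derivative of a function that is $O(\eps)$ in $L^2$. By \eqref{W} and \eqref{means}, the second converges weakly to
$$-\big\langle(C_0c-2\partial_xq_1)W\big\rangle=\tau_0B'\rho j,$$
and the third to $-2\langle\partial_\theta q_1\,\partial_xq_1\rangle\xi^0=0$. The remaining terms in \eqref{L1} tend to zero. Thus $\cB\to\tau_0B\rho j$, and \eqref{ell} gives
$$\Delta\xi^0=\tfrac12\tau_0B\,(\rho j)_s+\tfrac12t^0B\rho'+g^0(s).$$
For $x<x_0$ we have $\xi_k=g_k(\cosh kx-1)/k^2$, so \eqref{in} passes to the limit. Hence $(\xi^0,t^0)$ is a nontrivial solution of the model problem \eqref{mod}.

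\emph{Step 4: the functionals.} We use $v_2=-\phi_x$, integrate by parts, and substitute $\phi\,dy=-\xi\,ds$. This gives
$$\lambda(v)=\int_QA'\chi(Y)\,\xi\,dx\,ds\to\lambda(\xi^0),\qquad\cL(v)=-\int_Q(\sigma_x-mq\sigma_s)\,\xi\,dx\,ds.$$
By \eqref{sig}, $\sigma_x-mq\sigma_s=C_0\eps c'-\eps\,\partial_x^2q_1+O(\eps^2)$. Since $\xi$ converges strongly and $\langle q_1\rangle=0$, we infer that $\cL(v)/(C_0\eps)\to\cL(\xi^0)$. The strict inequalities of Proposition \ref{pmod} therefore hold for $(v,t)$ when $\eps$ is small, a contradiction.
\end{proof}

\subsection{Small positive viscosity}

From now on $\eps$ is fixed so that Proposition \ref{pinv} holds, $\bar u_1\ge3/4$ and $|\bar u_2|\le1/8$. Constants may now depend on $\eps$.

\begin{theorem}\label{visc}
There is $\nu_*>0$, depending only on $Q$, such that \eqref{lin} has the crossing property for $0<\nu\le\nu_*$.
\end{theorem}

\begin{proof}
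With $\omega\doteq\Delta\psi$, the weak form of \eqref{lin} is
\begin{equation}\label{weak}
\int_Q\Big(\nu\Delta\phi\,\Delta\varphi+\Delta\phi\ \bar u\cdot\nabla\varphi+\omega\,v\cdot\nabla\varphi+\sigma_\nu\nabla\phi\cdot\nabla\varphi\Big)=-t\int_Qf\varphi_x\qquad\forall\varphi\in H^2_0(Q).
\end{equation}
As is customary for the Oseen operator, we use a weight that decreases downstream: $\varphi=w\phi$ with $w=e^{-\mu x}$. For every smooth field $Z$,
$$\int_Q\Delta\phi\ Z\cdot\nabla\phi=\int_Q\Big(\tfrac12(\nabla\cdot Z)|\nabla\phi|^2-\nabla Z:\nabla\phi\otimes\nabla\phi\Big).$$
Taking $Z=w\bar u$, we obtain
\begin{align*}
\int_Q\Delta\phi\ \bar u\cdot\nabla(w\phi)&\ge\mu\int_Qw\Big(\tfrac12\bar u_1|\nabla\phi|^2+\phi_x\,\bar u\cdot\nabla\phi\Big)-C\int_Qw|\nabla\phi|^2-C_\mu\|\phi\|\,\|\nabla\phi\|\\
&\ge\Big(\frac\mu4-C\Big)\int_Qw|\nabla\phi|^2-C_\mu\|\phi\|\,\|\nabla\phi\|,
\end{align*}
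with $C$ independent of $\mu$. The viscous term in \eqref{weak} is at least $-C_\mu\nu\|\nabla\phi\|^2$. Since $v\cdot\nabla\phi=0$ and $\sigma_\nu\ge0$, the other two terms on the left are at least $-C_\mu\|\phi\|\,\|\nabla\phi\|$. We fix $\mu$ large and conclude that, for small $\nu$ and all $\tau\in I$,
\begin{equation}\label{gard}
\|\nabla\phi\|\le C\big(\|\phi\|+|t|\big).
\end{equation}

Suppose that the crossing property fails along sequences $\nu\to0$, $\tau\to\tau_0$, for solutions with $\|\phi\|+|t|=1$. By \eqref{gard}, a subsequence converges to a nontrivial pair $(\phi^0,t^0)$, with $\phi\rightharpoonup\phi^0$ in $H^1_0(Q)$. The functionals \eqref{func} converge. Taking $\varphi\in C_c^\infty(Q)$ in \eqref{weak}, we see that the limit solves \eqref{lin} with $\nu=0$.

It remains to verify \eqref{in}. Let $z_0$ be smooth, supported in $[0,x_0)$, and equal to $1$ near $0$. Put
$$z(x)\doteq xz_0(x),\qquad z_\nu(x)\doteq\big(x-\nu(1-e^{-x/\nu})\big)z_0(x).$$
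Then $z_\nu(0)=z_\nu'(0)=0$ and $\nu z_\nu''+z_\nu'\to z'$ in $C^1$. For $E\in C_c^\infty(-h,h)$, the choice $\varphi=z_\nu(x)E(y)$ in \eqref{weak} gives
$$\int_Q\nabla\phi\cdot\nabla(\nu\Delta\varphi+\varphi_x)=0.$$
Here we integrated by parts, using $\nabla\phi=0$ on $\partial Q$. In the limit, $\int_Q\nabla\phi^0\cdot\nabla(z'E)=0$, and by density this holds for $E=E_k$. For $x<x_0$ the function $(\phi^0_k)''-k^2\phi_k^0$ is constant. Since $z'(0)=1$ and $\int z'=0$, one more integration by parts yields $(\phi^0_k)'(0)=0$.

So $(\phi^0,t^0)$ solves the inviscid problem, and Proposition \ref{pinv} gives a contradiction.
\end{proof}

\section{Symmetry breaking in the Navier-Stokes equations}\label{sec4}

In this section $\nu>0$ is fixed. For $F\in L^3(Q)^{2\times2}$, let $S_\sigma F$ be the unique $u\in\e+\cV$ such that
$$\int_Q\big(\nu\nabla u:\nabla w+\sigma u\cdot w\big)=\int_QF:\nabla w\qquad\forall w\in\cV.$$
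For an obstacle $K$, define $S_KF$ in the same way with $\sigma=0$, requiring $u$ and $w$ to vanish on $K$. These are compact affine maps into $X\doteq L^6(Q)^2$. Problems \eqref{br} and \eqref{ns} read $u=S_\sigma(u\otimes u)$ and $u=S_K(u\otimes u)$.

\subsection{From a porous medium to circular obstacles}

We consider coefficients of the form $\sigma=\bar\sigma(x)\varpi(x,y)$. Here $\bar\sigma\ge0$ is bounded, not zero, and vanishes near $0$ and $l$. The function $\varpi$ is continuous and positive on $\overline Q$, even in $y$, and satisfies $\int\varpi\,dy=1$. The coefficients $\sigma_\nu$ of Proposition \ref{base} have this form.

For an even integer $n$ and $1\le i,i'\le n$, choose points $(x_i,y_{ii'})$ with
$$\int_0^{x_i}\bar\sigma=\frac{i-1/2}n\int_Q\sigma,\qquad\int_{-h}^{y_{ii'}}\varpi(x_i,y)\,dy=\frac{i'-1/2}n,$$
and add the center $(l/2,0)$ of $Q$. Call these $n^2+1$ points $z_\iota$. They form a symmetric set, and their empirical measure converges weakly to $\sigma/\int_Q\sigma$. Since $\bar\sigma$ and $\varpi$ are bounded, there is $d_0>0$ such that the disks of radius $d\doteq d_0/n$ centered at the $z_\iota$ are disjoint and contained in $Q$. We define the symmetric array
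$$K_n\doteq\bigcup_\iota\overline{B_{r_n}(z_\iota)},\qquad r_n\doteq d\,e^{-L},\qquad L\doteq4\pi\nu n^2\Big/\int_Q\sigma.$$

\begin{proposition}\label{hom}
If $F_n\rightharpoonup F$ in $L^3$, then $u_n\doteq S_{K_n}F_n\rightharpoonup u\doteq S_\sigma F$ in $H^1$. Consequently $S_{K_n}\to S_\sigma$ in $X$, uniformly on bounded subsets of $L^3$. If in addition $F_n=u_n\otimes u_n$, then
$$\cL_{K_n}(u_n)\to\int_Q\sigma u_2.$$
For the coefficients $\sigma_\nu$ of Proposition \ref{base}, the same holds when $K_n$ is built from a parameter $\tau_n\to\tau$. In particular, the convergence of $S_{K_n}$ is uniform in $\tau\in I$.
\end{proposition}

\begin{proof}
Let $\vartheta(r)$ be a smooth function which equals $1$ for $r\le r_n$ and $0$ for $r\ge d$, such that
$$\vartheta(r)=\frac{\log(d/r)}L\quad\text{for }2r_n\le r\le d/2,\qquad r|\vartheta'|+r^2|\vartheta''|\le\frac CL.$$
For $\varphi\in C^\infty(\overline Q)$ put
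$$\varphi_n(z)\doteq\sum_\iota\vartheta(|z-z_\iota|)\big(\varphi(z)-\varphi(z_\iota)\big).$$
Then $\varphi-\varphi_n$ is constant on each disk of $K_n$. Recall that $L\asymp n^2$ and $d\asymp1/n$. A direct computation shows that $\nabla^2\varphi_n$ is bounded in $L^2$ and tends to zero in $L^{3/2}$, and that
\begin{equation}\label{corr}
\Delta\varphi_n=-\frac2L\sum_\iota\frac{\nabla\varphi(z_\iota)\cdot(z-z_\iota)}{|z-z_\iota|^2}\,\mathbf 1_{\{r_n<|z-z_\iota|<d\}}+o(1)\quad\text{in }L^2(Q).
\end{equation}
Indeed, the two transition annuli and the Taylor remainder of $\varphi$ contribute $O(L^{-2})$ per disk to the squared norm of the error.

For $\varphi=y$, the field $\nabla^\perp(\varphi-\varphi_n)$ belongs to $\e+\cV$, vanishes on $K_n$, and is bounded in $H^1$. Hence $u_n=\nabla^\perp\psi_n$ is bounded in $H^1$. Let $u$ be the weak limit of a subsequence.

Denote by $[\,\cdot\,]_\iota$ the mean over $\partial B_d(z_\iota)$. The derivative in $r$ of the mean of $\nabla\psi_n$ over $\partial B_r(z_\iota)$ is the mean of $\Delta\psi_n\,(z-z_\iota)/r$. Since $\nabla\psi_n=0$ on $K_n$, it follows that
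$$\int_{B_d(z_\iota)}\Delta\psi_n\,\frac{z-z_\iota}{|z-z_\iota|^2}=2\pi[\nabla\psi_n]_\iota.$$
Together with \eqref{corr}, this gives
\begin{equation}\label{key}
-\nu\int_Q\nabla u_n:\nabla\nabla^\perp\varphi_n=\frac{4\pi\nu}L\sum_\iota\nabla^\perp\varphi(z_\iota)\cdot[u_n]_\iota+o(1)\ \to\ \int_Q\sigma u\cdot\nabla^\perp\varphi.
\end{equation}
To justify the limit, apply the trace inequality
$$n^{-2}\sum_\iota|[w]_\iota|^2\le C\big(\|w\|^2+n^{-2}\|\nabla w\|^2\big)$$
to the difference between $u_n$ and a smooth approximation of $u$, and use the convergence of the empirical measure.

For $\varphi\in C_c^\infty(Q)$ we test the equation of $u_n$ with $\nabla^\perp(\varphi-\varphi_n)$. Since $\int F_n:\nabla\nabla^\perp\varphi_n\to0$, formula \eqref{key} shows that $u=S_\sigma F$. Uniform convergence on bounded sets follows by contradiction, since $H^1\subset X$ is compact.

For $\varphi=-x$, the field $w_n\doteq\nabla^\perp\varphi_n\in\cV$ equals $(0,1)$ on $K_n$. If $u_n$ solves \eqref{ns}, multiplying the equation by $w_n$ gives
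$$\cL_{K_n}(u_n)=-\nu\int_Q\nabla u_n:\nabla w_n+\int_Qu_n\otimes u_n:\nabla w_n,$$
which converges to $\int_Q\sigma u_2$ by \eqref{key}.

We have used only the separation of the points and the convergence of their empirical measure. Both hold uniformly for $\tau\in I$, which proves the last statement.
\end{proof}

\subsection{Asymmetric solutions and the appearance of lift}

We can now answer the question of the Introduction.

\begin{theorem}\label{main}
For all $R,h>0$ there is $\mathrm{Re}_*>0$ with the following property. If $U/\eta\ge\mathrm{Re}_*$, there is a symmetric array $K\subset Q_R$ for which \eqref{ns} has a symmetric solution and two asymmetric solutions $u$ and $u^*$ with
$$\cL_K(u)=-\cL_K(u^*)\ne0.$$
One of the disks is centered at the origin, and the total perimeter of $K$ can be taken arbitrarily small.
\end{theorem}

\begin{proof}
Let $\mathrm{Re}_*\doteq1/\nu_*$ and fix $\nu\le\nu_*$. We write $\bar u^\tau$, $\sigma^\tau$ and $K_n^\tau$ to show the dependence on $\tau$. Choose a bounded matrix field $F_*$ with $\int F_*:\nabla w=\int fw_2$ for all $w\in\cV$. On $X\times\R$ consider the quadratic maps
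\begin{align*}
\mathcal H^\tau(u,t)&\doteq\big(u-S_{\sigma^\tau}(u\otimes u+tF_*),\ \lambda(u)\big),\\
\mathcal H_n^\tau(u,t)&\doteq\big(u-S_{K_n^\tau}(u\otimes u+tF_*),\ \lambda(u)\big).
\end{align*}
By Proposition \ref{base}, $\mathcal H^\tau(\bar u^\tau,0)=(0,0)$. The derivative $\mathcal A^\tau$ of $\mathcal H^\tau$ at this point is a compact perturbation of the identity. Its kernel consists of the solutions of \eqref{lin} with $\lambda(v)=0$, so by Theorem \ref{visc} it is invertible. Put $(v^\tau,t^\tau)\doteq(\mathcal A^\tau)^{-1}(0,1)$. This pair depends continuously on $\tau$, and the crossing property gives
\begin{equation}\label{signs}
t^{\tau_*/2}>0>t^{3\tau_*/2},\qquad\min_{\tau\in I}|\cL(v^\tau)|>0.
\end{equation}

For small $\alpha\ge0$, the map $Z\mapsto Z-(\mathcal A^\tau)^{-1}\big(\mathcal H^\tau(Z)-(0,\alpha)\big)$ is a contraction of a ball centered at $(\bar u^\tau,0)$, uniformly in $\tau$ and with a radius independent of $\tau$ and $\alpha$. Its fixed point is
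$$\big(u(\tau),t(\tau)\big)=(\bar u^\tau,0)+\alpha(v^\tau,t^\tau)+O(\alpha^2).$$
The symmetric flow $\bar u^\tau$ has zero lift. By \eqref{signs} we can therefore fix $\alpha>0$ such that
\begin{equation}\label{signs2}
t(\tau_*/2)>0>t(3\tau_*/2),\qquad\int_Q\sigma^\tau u_2(\tau)\ne0\quad\forall\tau\in I.
\end{equation}

By Proposition \ref{hom}, $\mathcal H_n^\tau\to\mathcal H^\tau$ uniformly on bounded sets and uniformly in $\tau$. As these maps are quadratic, their derivatives converge as well. So, for large $n$, the equation $\mathcal H^\tau_n=(0,\alpha)$ has a unique solution $(u_n(\tau),t_n(\tau))$ in the same ball, and it converges to $(u(\tau),t(\tau))$ uniformly on $I$.

For fixed $n$, this solution is continuous in $\tau$. Indeed, $\bar\sigma^\tau$ is positive exactly on the interval $(x_0,x_1)$, so the centers and the radius of the disks vary continuously. The operator $S_{K_n^\tau}$ then varies continuously in norm. This follows by weak compactness, since the test fields that vanish near $K_n^\tau$ are dense and remain admissible for nearby parameters.

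By \eqref{signs2} and the intermediate value theorem, there is $\tau_n\in I$ with $t_n(\tau_n)=0$. Then $u_n\doteq u_n(\tau_n)$ solves \eqref{ns} for $K=K_n^{\tau_n}$, with no force. It is not symmetric, because $\lambda(u_n)=\alpha\ne0$. Along a subsequence $\tau_n\to\tau$, and Proposition \ref{hom} gives
$$\cL_K(u_n)\to\int_Q\sigma^\tau u_2(\tau)\ne0.$$
So $u_n$ and $u_n^*$ have nonzero opposite lifts for large $n$.

To obtain the symmetric solution, take $\alpha=0$. The equation $\mathcal H_n^{\tau_n}=(0,0)$ and the ball are invariant under $(u,t)\mapsto(u^*,-t)$, since $f$ and $\chi$ are even in $y$. The unique solution in the ball is therefore symmetric and has $t=0$. Finally, the perimeter $2\pi(n^2+1)r_n$ tends to zero.
\end{proof}

\subsection{Arbitrarily many solutions}

We now place several pairs of gratings one after the other, separated by dense screens. We use the standard properties of the Leray-Schauder degree, see \cite{Deimling}.

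\begin{theorem}\label{many}
Let $R,h>0$ and $N\in\mathbb N$. For every sufficiently large $U/\eta$ there is a symmetric array $K\subset Q_R$ for which \eqref{ns} has at least $2^N$ solutions. The same array has at least $2^N$ solutions for all inflow speeds close to $U$.
\end{theorem}

\begin{proof}
\emph{Step 1: one pair of gratings.} Let $\nu\le\nu_*$. Write
$$\mathcal A^\tau(v,t)=\big(\mathcal D^\tau v-t\,b^\tau,\ \lambda(v)\big),$$
where $\mathcal D^\tau$ is the derivative of $u\mapsto u-S_{\sigma^\tau}(u\otimes u)$ at $\bar u^\tau$, and $b^\tau\in X$. If $\mathcal D^\tau v=0$, then $(v,0)=\lambda(v)(v^\tau,t^\tau)$. So $\mathcal D^\tau$ is invertible whenever $t^\tau\ne0$, and in that case $\lambda\big((\mathcal D^\tau)^{-1}b^\tau\big)=1/t^\tau$. Block elimination gives the following relation between Leray-Schauder indices:
$$\operatorname{ind}\mathcal A^\tau=\operatorname{ind}\mathcal D^\tau\cdot\operatorname{sign}t^\tau.$$
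The left-hand side is constant on $I$. By \eqref{signs}, $\operatorname{ind}\mathcal D^\tau=-1$ at one of the ends of $I$. We fix that value of $\tau$.

If $u=S_{\sigma^\tau}(\kappa\,u\otimes u)$ with $0\le\kappa\le1$, then testing with $w=u-\e$ gives
$$\nu\|\nabla w\|^2+\int_Q\sigma^\tau|w|^2=-\int_Q\sigma^\tau w_1.$$
This is an a priori bound, so the degree of $u-S_{\sigma^\tau}(u\otimes u)$ on a large ball of $X$ is $1$. Hence there are two disjoint bounded open sets on which the degree is nonzero: a small ball $\mathcal O^-$ around $\bar u^\tau$, with degree $-1$, and the set $\mathcal O^+$ obtained by removing $\overline{\mathcal O^-}$ from the large ball, with degree $2$.

\emph{Step 2: $N$ pairs.} Split $Q$ into $N$ congruent rectangles $Q_i$ of height $2h$, separated by vertical strips of positive width. Let $\Pi$ be the union of these strips. For $\nu$ small, Step 1 provides a coefficient $\sigma^i$ and sets $\mathcal O_i^\pm\subset L^6(Q_i)^2$ for each $i$. For $M>0$ put
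$$\sigma^M\doteq\sum_{i=1}^N\sigma^i\mathbf 1_{Q_i}+M\mathbf 1_\Pi.$$
Every $w\in\cV$ has zero flux through vertical sections, so that $\int_\Pi\e\cdot w=0$. Consequently $w=S_{\sigma^M}F-\e$ satisfies
$$\|\nabla w\|^2+M\int_\Pi|w|^2\le C$$
for $F$ in a bounded subset of $L^3$. As $M\to\infty$, every weak limit of $w$ vanishes on $\Pi$. Its restriction to $Q_i$ therefore has zero boundary values and satisfies the equation in $Q_i$. By compactness, $S_{\sigma^M}$ converges uniformly on bounded sets to the map $S_\infty$ given by
$$S_\infty F=S_{\sigma^i}(F|_{Q_i})\quad\text{in }Q_i,\qquad S_\infty F=\e\quad\text{in }\Pi.$$
This map is a product. So $u-S_\infty(u\otimes u)$ has nonzero degree on each of the $2^N$ disjoint sets
$$\mathcal O_1^\pm\times\dots\times\mathcal O_N^\pm\times\big\{\|u-\e\|_{L^6(\Pi)}<1\big\}.$$
The degree is unchanged under perturbations that are uniformly small on these sets. We first replace $S_\infty$ by $S_{\sigma^M}$, with $M$ large. Then, by Proposition \ref{hom}, we replace $S_{\sigma^M}$ by $S_{K_n}$, with $n$ large. Finally we may change $\nu$ slightly. Each of the $2^N$ sets then contains a solution of \eqref{ns}.
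\end{proof}

In \cite{GSW} the obstacle is the unit disk $\overline{B_1}$ and the channel is large. Our results take the following form in that scaling.

\begin{corollary}\label{unit}
Let $\delta>0$, and fix any ratio $R/h$. There are $U/\eta<\delta$, a channel $Q_R$ with this ratio, and a symmetric array $K\supset\overline{B_1}$ of unit disks at mutual distance greater than $1/\delta$, for which \eqref{ns} has solutions with nonzero lift. For every $N$, there are data of the same kind for which \eqref{ns} has at least $2^N$ solutions.
\end{corollary}

\begin{proof}
Dilate the configurations of Theorems \ref{main} and \ref{many} by the factor $1/r_n$. This replaces $U/\eta$ by $r_nU/\eta$, which tends to zero as $n\to\infty$. The distances between the centers become at least $2d/r_n=2e^L$, which tends to infinity.
\end{proof}

\begin{remark}
For any fixed obstacle, the solution of \eqref{ns} is unique when $U/\eta$ is small, see \cite[Chapter IX]{Galdi}. For the arrays of Theorem \ref{main}, the infimum of the speeds at which lift can appear is therefore positive and finite. Thus the threshold that \cite{GS,GSW} estimate from below is a real one for these obstacles. Corollary \ref{unit} shows that it cannot be bounded from below in terms of the radius and the minimal spacing of the disks alone.
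\end{remark}

\begin{remark}
The arrays depend on $U/\eta$, and we give no bound on the number of disks. The construction needs the fluid to pass through the obstacle, which a connected planar obstacle does not allow. Whether symmetry breaks for a connected obstacle, and in particular for $K=\overline{B_1}$, remains open.
\end{remark}

\end{document}
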